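\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{\bf The Approximation Threshold of\\Robotaxi Assignment Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{document}

\maketitle

\begin{abstract}
\noindent In a robotaxi assignment game, a leader commits to a matching of its vehicles to $n$ riders, and a follower then wins every rider to whom it sends a closer vehicle. Caragiannis, Kollias, Roghani, Schild, and Sinop showed that the leader's optimal deterministic Stackelberg payoff can be approximated within an additive error of $n/2$, and that an error of $(1/24-\delta)n$ is NP-hard to achieve. We close this gap. For every constant $\delta>0$, we prove that it is NP-hard to distinguish games with optimal payoff zero from games with optimal payoff at least $(1/2-\delta)n$. The reduction also determines, up to $\delta n$, the best payoff that can be guaranteed in polynomial time for every value of the optimum. On the algorithmic side, we round a stronger linear program to obtain a deterministic polynomial-time algorithm with additive error $n/2-\Omega(n/\log n)$. Unless NP has quasi-polynomial-time algorithms, only the exponent of the logarithm can be improved: the best achievable error is $n/2-n/(\log n)^{\Theta(1)}$.
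\end{abstract}

\section{Introduction}
A robotaxi operator decides centrally which vehicle serves which rider. When a rival operates in the same city, this decision exposes it to attack, since a rider who faces a long wait can be lured away by a nearer vehicle. Caragiannis, Kollias, Roghani, Schild, and Sinop~\cite{CKRSS} model this situation as a \emph{robotaxi assignment game}. Two firms with $n$ vehicles each compete for $n$ riders. Firm~1 (the \emph{leader}) announces a matching of its vehicles to the riders, Firm~2 (the \emph{follower}) answers with a matching of its own, and each rider takes the closer offer. The leader wants to keep as many riders as possible against a best response.

An optimal randomized commitment can be found by linear programming, but an optimal deterministic one is hard to compute~\cite{CKRSS}. Let $\opt$ denote its payoff. The algorithm of~\cite{CKRSS} finds a deterministic strategy with payoff at least
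\begin{align}\label{eq:curve}
n\cdot\left(1-\sqrt{\frac{2\,(n-\opt)}{n+1}}\right)\ \geq\ \opt-\frac n2 .
\end{align}
The same paper proves that it is NP-hard to decide whether $\opt>0$, and NP-hard to achieve an additive error of $(1/24-\delta)n$. It leaves the gap between $1/24$ and $1/2$ as its first open problem. We are not aware of later progress on either side.

\subsection{Our contribution and techniques}
We improve both bounds, and show that the best additive error achievable in polynomial time is $n/2-n/(\log n)^{\Theta(1)}$, unless NP has quasi-polynomial-time algorithms.

First, we give a deterministic algorithm with additive error $n/2-\Omega(n/\log n)$ (Theorem~\ref{thm:alg}). The relaxation used in~\cite{CKRSS} has an additive integrality gap of at least $(n-1)/2$, so we strengthen it by one round of lift-and-project. Rounding at a uniformly random threshold loses at most $n/2$. To do better, we cluster the edges of the fractional matching and move the threshold up or down by $\Theta(1/\log n)$ in each cluster. This costs nothing on average. It does, however, leave many of the leader's vehicles partly used, and their spare capacity lets us enlarge the matching.

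Next, we prove that it is NP-hard to distinguish $\opt=0$ from $\opt\geq(1/2-\delta)n$ (Theorem~\ref{thm:hard}). This strengthens both hardness results of~\cite{CKRSS} and shows that the constant $1/2$ is optimal. More generally, the guarantee~\eqref{eq:curve} is optimal up to $\delta n$ for every value of $\opt/n$ at which it is non-negative (Corollary~\ref{cor:curve}). In the reduction, a rider is a long list of guesses about the solution of a \textsc{Label Cover} instance. A leader who knows the solution can use the correct guesses to coordinate its assignment. Run with super-constant parameters, the same reduction rules out an error of $n/2-n/(\log n)^{\gamma}$ for some constant $\gamma>0$.

\subsection{Related work}
The algorithmic study of commitment goes back to Conitzer and Sandholm~\cite{CS06}. The model considered here, its reformulation through K\H{o}nig's theorem, and the basic linear program are due to Caragiannis et al.~\cite{CKRSS}, who also solve the problem exactly on the line.

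The reformulation asks for a large matching whose edges have a small joint neighborhood. This relates the problem to matching interdiction~\cite{Z10} and to minimum $k$-union~\cite{CDM17}. Strong gaps for the similar balanced biclique problem have been derived from a variant of the Unique Games Conjecture~\cite{BK09} and from the Small Set Expansion Hypothesis~\cite{M17}. Our reduction uses neither hypothesis, nor the recently announced proof of the Unique Games Conjecture~\cite{O26}. It needs only the PCP theorem and parallel repetition. Its first step is a covering gadget in the style of Lund and Yannakakis~\cite{LY94} and Feige~\cite{F98}, and its rule for choosing among correct guesses adapts the modular-sum strategy from hat guessing games~\cite{BHKL08}.

Our relaxation applies the lift-and-project method of Balas, Ceria, and Cornu\'ejols~\cite{BCC93}; see also~\cite{LS91}. The clustering by random shifts, and the memorylessness argument in Lemma~\ref{lem:shifts}, come from the graph decompositions of Linial and Saks~\cite{LS93} and of Miller, Peng, and Xu~\cite{MPX13}.

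\subsection{Roadmap}
Section~\ref{sec:prelim} defines the game and restates the leader's problem. Section~\ref{sec:alg} contains the algorithm and Section~\ref{sec:hard} the hardness results; these two sections can be read independently. Section~\ref{sec:open} lists the questions that remain open.

\section{Preliminaries}\label{sec:prelim}
A robotaxi assignment game has a set $X$ of $n\geq2$ riders, a set $Y$ of $n$ robotaxis of Firm~1, a set $Z$ of $n$ robotaxis of Firm~2, and distances $d:X\times(Y\cup Z)\to\R_{\geq0}$. A strategy of a firm is a perfect matching between $X$ and its fleet. Firm~2 \emph{steals} a rider if it offers a strictly closer robotaxi than Firm~1 does. The \emph{Stackelberg payoff} of a strategy of Firm~1 is the number of riders that are not stolen when Firm~2 responds optimally, and $\opt$ is the largest such payoff. Logarithms are binary, and $[k]=\{1,\dots,k\}$.

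For a pair $(i,j)\in X\times Y$, define its \emph{threat set}
\[
N(i,j)=\{\ell\in Z: d(i,\ell)<d(i,j)\}.
\]
For a matching $M\subseteq X\times Y$, not necessarily perfect, let $N(M)$ be the union of the threat sets of its pairs, and let $\val(M)=|M|-|N(M)|$. The next lemma restates the vertex cover formulation of~\cite{CKRSS}.

\begin{lemma}\label{lem:val}
Every perfect matching that extends $M$ has Stackelberg payoff at least $\val(M)$. Moreover, $\opt=\max_M\val(M)$.
\end{lemma}

\begin{proof}
The riders matched in $M$ can be stolen only by robotaxis in $N(M)$, which proves the first claim. Now let $M^*$ be an optimal strategy, and consider the \emph{stealing graph}, which joins each rider $i$ to the robotaxis in $N(i,M^*(i))$. A maximum matching in this graph has size $n-\opt$. By K\H{o}nig's theorem, the graph has a vertex cover $S\cup T$ of this size, with $S\subseteq X$ and $T\subseteq Z$. Deleting from $M^*$ the pairs of the riders in $S$ leaves a matching $M$ with $N(M)\subseteq T$. Hence $\val(M)\geq n-|S|-|T|=\opt$.
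\end{proof}

For $T\subseteq Z$, let $\mu(T)$ be the maximum size of a matching $M$ with $N(M)\subseteq T$. By Lemma~\ref{lem:val}, one maximum matching computation turns $T$ into a strategy with payoff at least $\mu(T)-|T|$.

\section{An improved approximation algorithm}\label{sec:alg}
This section proves the following statement.

\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-time algorithm that returns a strategy of Firm~1 with Stackelberg payoff at least
\[
\opt-\frac n2+\Omega\left(\frac{n}{\log n}\right).
\]
\end{theorem}

By also running the algorithm of~\cite{CKRSS} and keeping the better strategy, one retains the guarantee~\eqref{eq:curve}. We make no attempt to optimize constants.

\subsection{A stronger relaxation}
For a real number $\alpha$, let $P(\alpha)$ be the set of non-negative vectors $(x,v)\in\R^{X\times Y}\times\R^Z$ with
\[
\sum_{j\in Y}x_{i,j}\leq\alpha,\qquad \sum_{i\in X}x_{i,j}\leq\alpha,\qquad \sum_{j:\,\ell\in N(i,j)}x_{i,j}\leq v_\ell\leq\alpha,
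\]
where each constraint is imposed for all values of its free indices. Our linear program has variables $(x,v)$, together with a copy $(x^c,v^c)$ for each $c\in Z$:
\begin{align}\tag{LP}\label{eq:lp}
\text{maximize\ \ } & \sum_{i\in X}\sum_{j\in Y}x_{i,j}-\sum_{\ell\in Z}v_\ell\\\nonumber
\text{subject to:\ \ } & (x^c,v^c)\in P(1-v_c), &\forall c\in Z\\\nonumber
& (x-x^c,v-v^c)\in P(v_c), &\forall c\in Z\\\nonumber
& v^c_c=0, &\forall c\in Z
\end{align}
One may think of $(x,v)$ as the marginals of a random pair $(M,N(M))$, and of $(x^c,v^c)$ as the contribution of the outcomes with $c\notin N(M)$. The constraints are linear and imply $(x,v)\in P(1)$. For any matching $M$, the indicator vectors $x$ of $M$ and $v$ of $N(M)$, with $(x^c,v^c)=(1-v_c)\cdot(x,v)$, form a feasible solution. Hence the optimal value satisfies $\opt_{\mathrm{LP}}\geq\opt$. Fix an optimal solution.

Replace each pair $(i,j)$ by $20$ parallel \emph{edges}. Each has threat set $N(i,j)$ and receives an equal share of $x_{i,j}$ and of every $x^c_{i,j}$. We call $x_e\leq1/20$ the \emph{weight} of edge $e$. We write $x(F)$ for the weight of an edge set $F$, and $m_i\leq1$ for the weight of all edges at rider $i$.

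Order the edges at each rider by non-increasing distance. Let $p_e$ be the sum of $x_{e'}$ over $e$ and the edges $e'$ that precede it, and define $p^c_e$ in the same way from $x^c$. For $\ell\in Z$, write $p_\ell=v_\ell$ and $p^c_\ell=v^c_\ell$. If $\ell\in N(e)$, then $\ell$ also threatens every edge that precedes $e$. The first two constraints of~\eqref{eq:lp} then give $p^c_e\leq p^c_\ell$ and $p_e-p^c_e\leq p_\ell-p^c_\ell$. That is,
\begin{align}\label{eq:mono}
0\leq p^c_\ell-p^c_e\leq p_\ell-p_e\qquad\text{for all }\ell\in N(e)\text{ and }c\in Z.
\end{align}

\subsection{The algorithm}
Let $K=\lceil\log n\rceil+1$ and $\eta=1/(240K)$. The set of \emph{centers} is $C=\{c\in Z:v_c\leq1/2\}$. An edge $e$ is \emph{anchored} if $N(e)$ contains a center; by~\eqref{eq:mono}, it then has $p_e\leq1/2$. An edge is a \emph{middle edge} if $1/5\leq p_e\leq2/5$. Let $F$ be the set of middle edges and $F_0$ the set of middle edges that are not anchored.

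Suppose that each center $c$ has a \emph{shift} $R_c\in\{0,\dots,K\}$ and a \emph{sign} $\xi_c\in\{-1,1\}$. Let $a$ be an anchored edge or a center. The \emph{score} of a center $c$ at $a$ is $\eta R_c-p^c_a$. Let $c(a)$ be the center with the highest score at $a$, with ties broken by a fixed order. Let the \emph{lead} $\lambda_a$ be the difference between the highest and the second highest score at $a$, with $\lambda_a=\infty$ if $|C|=1$. Set
\[
t_a=\min\{\eta,\ \lambda_a,\ p_a,\ 1/2-p_a\}.
\]
We give every edge and every robotaxi of Firm~2 the perturbed value
\[
w_a=\begin{cases}
p_a+\xi_{c(a)}\,t_a & \text{if $a$ is an anchored edge or a center,}\\
p_a+\eta & \text{if $a\in F_0$,}\\
p_a & \text{otherwise.}
\end{cases}
\]
These values lie in $[0,1]$ and satisfy $|w_a-p_a|\leq\eta$. Finally, call a middle edge $e$ \emph{good} if it is not anchored or has $\lambda_e\geq\eta$. This depends on the shifts but not on the signs. The algorithm has four steps.
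\begin{enumerate}
\item Solve~\eqref{eq:lp}.
\item Compute shifts for which the good edges have weight at least $x(F)/4$.
\item Construct a sample space of size $O(n)$ on which the signs are uniform and pairwise independent.
\item For every sign vector in this space and every $\theta\in(0,1]$, turn the set $T_\theta=\{\ell\in Z:w_\ell\geq\theta\}$ into a strategy with payoff at least $\mu(T_\theta)-|T_\theta|$. Return the best strategy found.
\end{enumerate}
For Step~3, assign distinct nonzero vectors of $\mathbb F_2^{K}$ to the centers and take their inner products with a uniformly random vector. In Step~4, each sign vector yields at most $n+1$ different sets. The following lemma implements Step~2, so the running time is polynomial.

\begin{lemma}\label{lem:shifts}
Shifts for which the good edges have weight at least $x(F)/4$ exist and can be found in deterministic polynomial time.
\end{lemma}

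\begin{proof}
Choose the shifts independently with $\Pr[R_c\geq k]=2^{-k}$ for $k=0,\dots,K$. Fix an anchored edge $e$ and a center $c$, and condition on the other shifts. There is $k\in\{0,\dots,K+1\}$ such that $c(e)=c$ if and only if $R_c\geq k$. If $R_c\geq k+1$, then also $\lambda_e\geq\eta$. For every such $k$ we have $\Pr[R_c\geq k+1]\geq\frac12\Pr[R_c\geq k]-2^{-K-1}$. Removing the conditioning and summing over $c$ gives
\[
\Pr[\lambda_e\geq\eta]\geq\frac12-n\,2^{-K-1}\geq\frac14 .
\]
So the expected weight of the good edges is at least $x(F)/4$.

If some shifts are already fixed, the probability that $\lambda_e\geq\eta$ is a sum, over the winning center and its shift, of products of probabilities that each involve one shift. It can thus be computed in polynomial time, and the method of conditional expectations applies.
\end{proof}

\subsection{Analysis of the payoff}
From now on the shifts are fixed, and expectations are taken over the signs. We first show that the perturbation respects the threat sets.

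\begin{lemma}\label{lem:order}
If $\ell\in N(e)$, then $w_e\leq w_\ell$.
\end{lemma}

\begin{proof}
Let $\Delta=p_\ell-p_e\geq0$. If $\ell$ is not a center, then $w_\ell=p_\ell\geq\max\{p_e,1/2\}\geq w_e$. So assume that $\ell$ is a center, in which case $e$ is anchored. By~\eqref{eq:mono}, every score decreases by an amount in $[0,\Delta]$ when we pass from $e$ to $\ell$. Hence the difference of any two scores changes by at most $\Delta$.

If $c(e)=c(\ell)$, then each finite term in the definition of $t$ changes by at most $\Delta$. Therefore $|t_\ell-t_e|\leq\Delta$, and $w_\ell-w_e\geq\Delta-|t_\ell-t_e|\geq0$.

If $c(e)\neq c(\ell)$, consider the score of $c(e)$ minus the score of $c(\ell)$. It is at least $\lambda_e$ at $e$ and at most $-\lambda_\ell$ at $\ell$. Therefore $t_e+t_\ell\leq\lambda_e+\lambda_\ell\leq\Delta$, and $w_\ell-w_e\geq\Delta-t_e-t_\ell\geq0$.
\end{proof}

Call an edge \emph{available} at threshold $\theta$ if $w_e\geq\theta$. By Lemma~\ref{lem:order}, available edges satisfy $N(e)\subseteq T_\theta$. For $j\in Y$, let $y_j(\theta)$ be the weight of the available edges at $j$, and define
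\[
I=\sum_{j\in Y}\int_{1/6}^1y_j(\theta)\,(1-y_j(\theta))\,d\theta .
\]
This quantity is large when many robotaxis of Firm~1 are partly used.

\begin{lemma}\label{lem:round}
The payoff of the returned strategy is at least
\[
\opt_{\mathrm{LP}}-\frac n2+\frac12\sum_{i\in X}(1-m_i)^2+\eta\,x(F_0)+\frac{\E[I]}{10}.
\]
\end{lemma}

\begin{proof}
The available edges form a fractional matching. Since the bipartite matching polytope is integral, $\mu(T_\theta)\geq\sum_jy_j(\theta)$.

For $\theta>1/6$ we can do better. Edges with $p_e\leq3/20$ are unavailable, because $3/20+\eta\leq1/6$. At a rider with $m_i>9/10$, these edges have weight at least $3/20-1/20=1/10$. So every rider has available weight at most $9/10$. Multiply the weight of each available edge at $j\in Y$ by $1+(1-y_j(\theta))/10$. The load of each rider is then at most $99/100$, and the load of $j$ is at most $1$. Hence
\[
\mu(T_\theta)\geq\sum_{j\in Y}y_j(\theta)+\frac1{10}\sum_{j\in Y}y_j(\theta)(1-y_j(\theta))\qquad\text{for }\theta>1/6 .
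\]
Integrating over $\theta$ gives
\[
\int_0^1\bigl(\mu(T_\theta)-|T_\theta|\bigr)\,d\theta\geq\sum_ex_ew_e-\sum_{\ell\in Z}w_\ell+\frac I{10}.
\]
The returned payoff is at least the expectation of the left-hand side. The signs have mean zero, so the expectation of the right-hand side is $\sum_ex_ep_e-\sum_\ell v_\ell+\eta\,x(F_0)+\E[I]/10$. Finally, the edges at rider $i$ satisfy
\[
\sum_{e\ni i}x_ep_e=\frac{m_i^2}2+\frac12\sum_{e\ni i}x_e^2\geq\frac{m_i^2}{2}=m_i-\frac12+\frac{(1-m_i)^2}2 ,
\]
and $\sum_im_i-\sum_\ell v_\ell=\opt_{\mathrm{LP}}$.
\end{proof}

To bound $\E[I]$, we need the edges at a typical robotaxi to belong to different clusters. For $j\in Y$ and $c\in C$, let $E_{j,c}$ be the set of anchored edges $e$ at $j$ with $c(e)=c$. Call the edges of $E_{j,c}$ \emph{crowded} if $x(E_{j,c})\geq3/4$.

\begin{lemma}\label{lem:crowded}
The crowded edges have total weight at most $n/80$.
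\end{lemma}

\begin{proof}
The anchored edges at a rider form an initial segment $e_1,\dots,e_k$ of its order. Suppose that $k\geq1$. Let $h_r$ be the highest score at $e_r$, and let $h_0=\max_c\eta R_c\leq1/240$. Some center $c$ belongs to $N(e_k)$ and has $p^c_{e_k}\leq v^c_c=0$ by~\eqref{eq:mono}. Hence $h_k\geq0$. Considering the center $c(e_r)$ shows that $h_{r-1}\geq h_r+x^{c(e_r)}_{e_r}$ for $r\in[k]$. Summing over $r$ and over all riders, we obtain
\begin{align}\label{eq:telescope}
\sum_{e\text{ anchored}}x_e^{c(e)}\leq\frac n{240}.
\end{align}
On the other hand, the second constraint of~\eqref{eq:lp} gives $\sum_{e\ni j}(x_e-x^c_e)\leq v_c\leq1/2$ for every center $c$, and each term of this sum is non-negative. If $x(E_{j,c})\geq3/4$, it follows that
\[
\sum_{e\in E_{j,c}}x^c_e\geq x(E_{j,c})-\frac12\geq\frac{x(E_{j,c})}3 .
\]
Summing over these sets and applying~\eqref{eq:telescope} proves the lemma.
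\end{proof}

Let $F_1$ be the set of good anchored edges that are not crowded.

\begin{lemma}\label{lem:gain}
$\E[I]\geq\eta\,x(F_1)/8$.
\end{lemma}

\begin{proof}
At each $j\in Y$, add a dummy edge with $w$-value $0$, whose weight brings the total weight at $j$ to $1$. Then $y_j(\theta)(1-y_j(\theta))$ is half the probability that exactly one of two independent random edges at $j$ is available. With $\bar w_e=\max\{w_e,1/6\}$, this gives
\[
I=\frac12\sum_{j\in Y}\sum_{e\ni j}\sum_{e'\ni j}x_ex_{e'}\,|\bar w_e-\bar w_{e'}| .
\]
Let $e\in F_1$ be an edge at $j$. We have $t_e=\eta$ and $p_e-\eta\geq1/6$, so $\bar w_e=p_e+\eta\,\xi_{c(e)}$. If $e'$ is an edge at $j$ outside $E_{j,c(e)}$, then $\bar w_{e'}$ is either constant or a function of one other sign. It is therefore independent of $\xi_{c(e)}$. Since $(|z+\eta|+|z-\eta|)/2\geq\eta$ for every real $z$, we get $\E|\bar w_e-\bar w_{e'}|\geq\eta$. These edges $e'$ have total weight more than $1/4$, because $e$ is not crowded. Thus $e$ contributes at least $\eta\,x_e/8$ to $\E[I]$.
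\end{proof}

We can now finish the proof of Theorem~\ref{thm:alg}. By Lemmas~\ref{lem:round} and~\ref{lem:gain}, the returned payoff exceeds $\opt-n/2$ by at least
\[
\frac12\sum_{i\in X}(1-m_i)^2+\frac\eta{80}\bigl(x(F_0)+x(F_1)\bigr).
\]
If more than $n/3$ riders have $m_i<2/5$, the first term is at least $3n/50$. Otherwise, at least $2n/3$ riders have $m_i\geq2/5$. The middle edges at each of them have weight at least $2/5-1/20-1/5=3/20$, so $x(F)\geq n/10$. Lemmas~\ref{lem:shifts} and~\ref{lem:crowded} then give $x(F_0)+x(F_1)\geq n/40-n/80=n/80$. In both cases the excess is at least $\eta n/6400=\Omega(n/\log n)$. \qed

\section{Tight hardness of approximating the optimal Stackelberg payoff}\label{sec:hard}
We turn to the limits of efficient algorithms.

\begin{theorem}\label{thm:hard}
\leavevmode
\begin{enumerate}
\item For every rational $s\in[0,1)$ and every $\delta>0$, it is NP-hard to distinguish robotaxi assignment games with
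\[
\opt=sn\qquad\text{from those with}\qquad\opt\geq\left(1-\frac{(1-s)^2}2-\delta\right)n .
\]
In particular, for every $\delta>0$, it is NP-hard to distinguish $\opt=0$ from $\opt\geq(1/2-\delta)n$, and to approximate $\opt$ within an additive error of $(1/2-\delta)n$.
\item There is a constant $\gamma>0$ such that no polynomial-time algorithm approximates $\opt$ within an additive error of $n/2-n/(\log n)^\gamma$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{(\log m)^{O(1)}})$, where $m$ is the input length.
\end{enumerate}
\end{theorem}

As in~\cite{CKRSS}, an approximation algorithm returns the payoff of a strategy, so its error is one-sided.

We reduce from \textsc{Label Cover}. An instance consists of a bipartite graph with sides $U$ and $V$, label sets $\Sigma$ and $\Lambda$, and a map $\pi_{u,v}:\Sigma\to\Lambda$ for each edge $(u,v)$. A labeling $\sigma$ gives labels in $\Sigma$ to $U$ and labels in $\Lambda$ to $V$. It \emph{satisfies} the edge $(u,v)$ if $\pi_{u,v}(\sigma(u))=\sigma(v)$. The instance is \emph{biregular} if all vertices on the same side have the same positive degree. We use the following standard consequence of the PCP theorem and parallel repetition.

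\begin{theorem}[\cite{ALMSS98,AS98,R98}; see~\cite{F98} for biregularity]\label{thm:lc}
Given a 3CNF formula $\varphi$ of size $m\geq2$ and an integer $q\geq2$, one can construct in time $m^{O(\log q)}$ a biregular \textsc{Label Cover} instance with $2\leq|\Sigma|,|\Lambda|\leq q^{O(1)}$ and the following properties. If $\varphi$ is satisfiable, some labeling satisfies all edges. Otherwise, no labeling satisfies more than a $1/q^2$ fraction of the edges.
\end{theorem}

\subsection{A set system}
The first step converts consistency of labels into the size of a union.

\begin{lemma}\label{lem:sets}
Given $\varphi$ and $q$ as above, one can construct in time $m^{q^{O(1)}}$ sets $U$, $W$, and $\Sigma$ with $|U|=|W|$ and $2\leq|\Sigma|\leq q^{O(1)}$, and subsets $S_{u,a}\subseteq W$ for $u\in U$ and $a\in\Sigma$, such that:
\begin{enumerate}
\item[(a)] If $\varphi$ is satisfiable, there is $\sigma:U\to\Sigma$ with $\bigl|\bigcup_{u\in U}S_{u,\sigma(u)}\bigr|\leq|W|/q$.
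\item[(b)] If $\varphi$ is unsatisfiable, then for all $U'\subseteq U$ and $\sigma:U'\to\Sigma$,
\[
\frac1{|W|}\Bigl|\bigcup_{u\in U'}S_{u,\sigma(u)}\Bigr|\geq\frac{|U'|}{|U|}-\frac1q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take the instance of Theorem~\ref{thm:lc}. Let $W$ consist of all pairs $(v,f)$ with $v\in V$ and $f:\Lambda\to[q]$, and set
\[
S_{u,a}=\{(v,f): v\text{ is adjacent to }u\text{ and }f(\pi_{u,v}(a))=1\}.
\]
If $\sigma$ satisfies all edges, the union in (a) is $\{(v,f):f(\sigma(v))=1\}$, which has size $|W|/q$.

For (b), let $g_v$ be the fraction of the neighbors of $v$ that lie in $U'$. Let $\Lambda_v$ be the set of labels $\pi_{u,v}(\sigma(u))$ over these neighbors $u$. By biregularity, $\E_v[g_v]=|U'|/|U|$ for a uniformly random $v\in V$. Giving each $v$ a random label from $\Lambda_v$, when this set is non-empty, satisfies in expectation at least an $\E_v[g_v/|\Lambda_v|]$ fraction of the edges. Here we read $0/0$ as $0$. Hence $\E_v[g_v/|\Lambda_v|]\leq1/q^2$.

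The union contains a $1-\beta_v$ fraction of the pairs $(v,f)$ with first component $v$, where $\beta_v=(1-1/q)^{|\Lambda_v|}$. If $\Lambda_v\neq\emptyset$, then $\beta_v\leq e^{-|\Lambda_v|/q}\leq q/|\Lambda_v|$. Using $(1-g_v)(1-\beta_v)\geq0$, we get
\[
1-\beta_v\geq g_v-g_v\beta_v\geq g_v-q\,g_v/|\Lambda_v| .
\]
Averaging over $v$ proves (b).

To make $|U|=|W|$, replace each $u\in U$ by $|W|$ copies and each element of $W$ by $|U|$ copies. Property (a) is preserved. So is (b): keeping one labeled copy of each vertex represented in $U'$ does not enlarge the union, and these vertices form at least as large a fraction of the original $U$.
\end{proof}

\subsection{The reduction}
Let $q\geq2$ be such that $sq$ is an integer and $\rho=1-s-1/q$ is positive. Apply Lemma~\ref{lem:sets}, and set
\[
Q=q^2,\qquad B=\rho\,Q\,|\Sigma|,\qquad \Omega=U\times\Sigma\times[Q],\qquad n=|\Omega|^B .
\]
The numbers $B$, $sn$, $\rho n$, and $n/q$ are integers. The game $\Gamma(\varphi,q,s)$ is defined as follows.
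\begin{itemize}
\item The set of riders is $X=\Omega^B$. We write the $b$-th coordinate of a rider as $(u_b,a_b,k_b)$. It consists of a vertex $u_b$, a \emph{guess} $a_b$ for its label, and a \emph{key} $k_b$. A \emph{line of level $b$} is a set of $|\Omega|$ riders that agree in all coordinates other than $b$. Each level $b\in[B]$ has $n/|\Omega|$ lines, and each rider lies on one line of each level.
\item For every line $L$, Firm~1 has a robotaxi $y_{L,u}$ for each $u\in U$, and Firm~2 has a robotaxi $z_{L,w}$ for each $w\in W$. This gives each firm $B\,|U|\,n/|\Omega|=\rho n$ \emph{line robotaxis}.
\item Firm~1 also has $sn$ \emph{express} robotaxis and $n/q$ \emph{idle} ones. Firm~2 also has $n/q$ \emph{guards} and $sn$ idle robotaxis. Both fleets thus have size $n$.
\item Every rider is at distance $0$ from the express robotaxis and at distance $1$ from the guards. If $L$ is the line of level $b$ through a rider, then the rider is at distance $2b$ from $z_{L,w}$ for all $w\in S_{u_b,a_b}$, and at distance $2b+1$ from $y_{L,u_b}$. All other distances are $2B+2$ for Firm~2 and $2B+3$ for Firm~1.\footnote{Only the order of the distances from each rider matters. Adding $2B+3$ to all of them makes them consistent with a shortest-path metric. For a Euclidean instance, place each robotaxi $t$ at its own unit vector $e_t\in\R^{2n}$ and each rider $i$ at $x_i=-\sum_td(i,t)\,e_t$. Then $\|x_i-e_t\|^2=\|x_i\|^2+2d(i,t)+1$, so the order is preserved.}
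\end{itemize}
There are three kinds of pairs in $X\times Y$. A pair with an express robotaxi has an empty threat set. A pair at distance $2B+3$ has threat set $Z$. The remaining pairs are \emph{regular}: a regular pair of level $b$ matches a rider to $y_{L,u_b}$, where $L$ is the rider's line of level $b$. Its threat set consists of the guards and, for every $b'\leq b$, the robotaxis $z_{L',w}$ with $w\in S_{u_{b'},a_{b'}}$ on the rider's line $L'$ of level $b'$.

\begin{lemma}\label{lem:sound}
If $\varphi$ is unsatisfiable, then $\opt=sn$.
\end{lemma}

\begin{proof}
A matching of all the express robotaxis has value $sn$. By Lemma~\ref{lem:val}, it remains to show that $\val(M)\leq sn$ for every matching $M$. If $M$ contains a pair at distance $2B+3$, then $\val(M)\leq0$. Otherwise $|M|\leq sn+r$, where $r$ is the number of regular pairs in $M$. We are done if $r=0$, so assume that $r>0$. Then $N(M)$ contains all $n/q$ guards.

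Consider a line $L$ of level $b$. Let $U'$ be the set of all $u$ such that $y_{L,u}$ is matched, and let $\sigma(u)$ be the guess $a_b$ of the rider matched to $y_{L,u}$. Then $N(M)$ contains $z_{L,w}$ for every $w\in\bigcup_{u\in U'}S_{u,\sigma(u)}$. By Lemma~\ref{lem:sets}(b), these are at least $|U'|-|U|/q$ robotaxis. Summing over all lines gives $|N(M)|\geq n/q+r-\rho n/q\geq r$. Hence $\val(M)\leq sn$.
\end{proof}

In the satisfiable case, we spread the riders almost evenly over the levels. We do so in such a way that, on each line, either no rider with a wrong guess is served at a higher level or all of them are. Only lines of the second kind are expensive, and they make up at most about half of all lines.

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then $\opt\geq\bigl(1-(1-s)^2/2-4/q\bigr)\,n$.
\end{lemma}

\begin{proof}
Let $\sigma$ be as in Lemma~\ref{lem:sets}(a), and let $W^*=\bigcup_uS_{u,\sigma(u)}$. Call coordinate $b$ of a rider \emph{correct} if $a_b=\sigma(u_b)$. For a rider $i$, let $b_1<\dots<b_J$ be its correct coordinates. Let $h\in[Q]$ be congruent modulo $Q$ to the sum of the keys in these coordinates. Define the \emph{level} of $i$ by
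\[
\tau(i)=\begin{cases}b_h&\text{if }h\leq J,\\0&\text{otherwise.}\end{cases}
\]
This rule has two properties.
\begin{enumerate}
\item[(P1)] Fix $b\in[B]$, all coordinates other than $b$, and the vertex $u_b$. At most one of the $Q|\Sigma|$ choices of $(a_b,k_b)$ gives $\tau(i)=b$. Indeed, $a_b$ must be $\sigma(u_b)$. The rank of $b$ among the correct coordinates is then determined, and at most one key $k_b$ makes $h$ equal to this rank.
\item[(P2)] On a line of level $b$, all riders whose coordinate $b$ is incorrect have the same level, and this level is not $b$. Indeed, the rule ignores incorrect coordinates.
\end{enumerate}
Match each rider $i$ with $\tau(i)>0$ by its regular pair of level $\tau(i)$. By (P1), no robotaxi is used twice. At most $\rho n$ riders are matched in this way, so we can match all $sn$ express robotaxis to other riders. Let $M$ be the resulting matching.

\paragraph{The size of $M$.} For a uniformly random rider, $J$ is binomial with mean $B/|\Sigma|=\rho Q$ and variance at most $Q$. Given any non-empty set of correct coordinates, $h$ is uniform in $[Q]$. Since $\rho Q\leq Q$, we have $\min\{J,Q\}\geq J-|J-\rho Q|$, and therefore
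\[
\Pr[\tau(i)>0]=\frac{\E[\min\{J,Q\}]}Q\geq\frac{\rho Q-\sqrt Q}Q=\rho-\frac1q .
\]
Hence $|M|\geq(s+\rho-1/q)\,n=(1-2/q)\,n$.

\paragraph{The size of $N(M)$.} Call a line of level $b$ \emph{busy} if the common level in (P2) is greater than $b$. Suppose that a line $L$ of level $b$ is not busy and that $z_{L,w}\in N(M)$. Then some rider $i\in L$ has $\tau(i)\geq b$ and $w\in S_{u_b,a_b}$. By (P2), its coordinate $b$ is correct, so $w\in W^*$. Thus $N(M)$ contains at most $|W|/q$ robotaxis of each line that is not busy, and at most $\rho n/q$ from all these lines together.

To count the busy lines of level $b$, fix a triple $\omega\in\Omega$ with an incorrect guess. Each line of level $b$ contains exactly one rider whose coordinate $b$ equals $\omega$. By (P1), for each $b'>b$, at most a $1/(Q|\Sigma|)$ fraction of these riders have level $b'$. So at most a $(B-b)/(Q|\Sigma|)$ fraction of the lines of level $b$ are busy. Firm~2 has $n/(Q|\Sigma|)$ line robotaxis on each level. The number of its robotaxis on busy lines is therefore at most
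\[
\sum_{b=1}^B\frac{B-b}{Q|\Sigma|}\cdot\frac n{Q|\Sigma|}\leq\frac{B^2n}{2Q^2|\Sigma|^2}=\frac{\rho^2n}2 .
\]
Adding the guards, we obtain $|N(M)|\leq\rho^2n/2+2n/q$.

Consequently, $\val(M)\geq(1-\rho^2/2-4/q)\,n$. The claim follows from Lemma~\ref{lem:val} and $\rho\leq1-s$.
\end{proof}

We now complete the proof of Theorem~\ref{thm:hard}. Since $|\Omega|\leq m^{q^{O(1)}}$ and $B\leq q^{O(1)}$, the game $\Gamma(\varphi,q,s)$ has $n\leq m^{q^{O(1)}}$ riders and can be built in time $m^{q^{O(1)}}$.

For the first part, let $q$ be a constant multiple of the denominator of $s$ that is larger than $4/\delta$ and $1/(1-s)$. The reduction takes polynomial time, and Lemmas~\ref{lem:sound} and~\ref{lem:complete} give the claimed gap. For $s=0$, the satisfiable case has $\opt>(1/2-\delta)n$. An algorithm with additive error $(1/2-\delta)n$ would therefore return a positive payoff exactly when $\varphi$ is satisfiable.

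For the second part, let $s=0$ and $q=\lceil\log m\rceil$. We may assume that $q>16$. There is an absolute constant $A$ with $\log n\leq q^A$. For $\gamma=1/(2A)$, we have $(\log n)^\gamma\leq\sqrt q<q/4$. Hence $\opt\geq n/2-4n/q>n/2-n/(\log n)^\gamma$ if $\varphi$ is satisfiable, and $\opt=0$ otherwise. A polynomial-time algorithm with the stated error would decide satisfiability in time $2^{(\log m)^{O(1)}}$. \qed

\subsection{Optimality for every value of the optimum}
Given a game with $\opt\geq\beta n$, where $\beta\geq1/2$, the guarantee~\eqref{eq:curve} provides a payoff of at least $(1-\sqrt{2(1-\beta)})\,n$. Theorem~\ref{thm:hard} matches this bound throughout its range.

\begin{corollary}\label{cor:curve}
For all constants $\beta\in[1/2,1)$ and $\delta>0$, given a game with $\opt\geq\beta n$, it is NP-hard to find a strategy with Stackelberg payoff at least $(1-\sqrt{2(1-\beta)}+\delta)\,n$. Moreover, it is NP-hard to approximate the minimum number $n-\opt$ of stolen riders within any constant factor.
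\end{corollary}

\begin{proof}
Let $s_0=1-\sqrt{2(1-\beta)}$, and choose a rational $s$ with $s_0<s<\min\{1,s_0+\delta\}$. Then $1-(1-s)^2/2>\beta$. By Theorem~\ref{thm:hard}, it is NP-hard to distinguish $\opt\geq\beta n$ from $\opt=sn<(s_0+\delta)n$. The payoff of a given strategy is computable in polynomial time, so the first claim follows.

For the second claim, apply the theorem with $\delta=(1-s)^2/2$. It is NP-hard to distinguish $n-\opt=(1-s)n$ from $n-\opt\leq(1-s)^2n$, and $s$ can be arbitrarily close to $1$.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}
We have determined the additive approximability of deterministic Stackelberg strategies in robotaxi assignment games. Unless $\mathrm P=\mathrm{NP}$, the leading constant is exactly $1/2$, and the guarantee~\eqref{eq:curve} cannot be raised by a linear term at any point where it is non-negative. A stronger relaxation nevertheless saves $\Omega(n/\log n)$ riders over the previous error bound, and no saving larger than $n/(\log n)^\gamma$ is possible unless NP has quasi-polynomial-time algorithms.

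We have not determined the exponent of the logarithm, which lies between a small constant $\gamma$ and $1$. Is an additive error of $n/2-\Theta(n/\log n)$ optimal? Also, our hard instances are Euclidean only in high dimension. The questions of~\cite{CKRSS} about the Euclidean plane and planar graphs therefore remain open.

\begin{thebibliography}{99}

\bibitem{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{Journal of the ACM}, 45(3):501--555, 1998.

\bibitem{AS98}
S.~Arora and S.~Safra.
Probabilistic checking of proofs: A new characterization of NP.
\emph{Journal of the ACM}, 45(1):70--122, 1998.

\bibitem{BCC93}
E.~Balas, S.~Ceria, and G.~Cornu\'ejols.
A lift-and-project cutting plane algorithm for mixed 0--1 programs.
\emph{Mathematical Programming}, 58:295--324, 1993.

\bibitem{BK09}
N.~Bansal and S.~Khot.
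Optimal long code test with one free bit.
In \emph{Proceedings of FOCS}, 2009.

\bibitem{BHKL08}
S.~Butler, M.~T. Hajiaghayi, R.~D. Kleinberg, and T.~Leighton.
Hat guessing games.
\emph{SIAM Journal on Discrete Mathematics}, 22(2):592--605, 2008.

\bibitem{CKRSS}
I.~Caragiannis, K.~Kollias, M.~Roghani, A.~Schild, and A.~K. Sinop.
Deterministic Stackelberg strategies in robotaxi assignment games.
arXiv:2610.04030, 2026.

\bibitem{CDM17}
E.~Chlamt\'a\v{c}, M.~Dinitz, and Y.~Makarychev.
Minimizing the union: Tight approximations for small set bipartite vertex expansion.
In \emph{Proceedings of SODA}, 2017.

\bibitem{CS06}
V.~Conitzer and T.~Sandholm.
Computing the optimal strategy to commit to.
In \emph{Proceedings of EC}, pages 82--90, 2006.

\bibitem{F98}
U.~Feige.
A threshold of $\ln n$ for approximating set cover.
\emph{Journal of the ACM}, 45(4):634--652, 1998.

\bibitem{LS93}
N.~Linial and M.~Saks.
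Low diameter graph decompositions.
\emph{Combinatorica}, 13(4):441--454, 1993.

\bibitem{LS91}
L.~Lov\'asz and A.~Schrijver.
Cones of matrices and set-functions and 0--1 optimization.
\emph{SIAM Journal on Optimization}, 1(2):166--190, 1991.

\bibitem{LY94}
C.~Lund and M.~Yannakakis.
On the hardness of approximating minimization problems.
\emph{Journal of the ACM}, 41(5):960--981, 1994.

\bibitem{M17}
P.~Manurangsi.
Inapproximability of maximum biclique problems, minimum $k$-cut and densest at-least-$k$-subgraph from the Small Set Expansion Hypothesis.
arXiv:1705.03581, 2017.

\bibitem{MPX13}
G.~L. Miller, R.~Peng, and S.~C. Xu.
Parallel graph decompositions using random shifts.
In \emph{Proceedings of SPAA}, 2013.

\bibitem{O26}
OpenAI.
The Unique Games Theorem.
Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{R98}
R.~Raz.
A parallel repetition theorem.
\emph{SIAM Journal on Computing}, 27(3):763--803, 1998.

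\bibitem{Z10}
R.~Zenklusen.
Matching interdiction.
\emph{Discrete Applied Mathematics}, 158(15):1676--1690, 2010.

\end{thebibliography}

\end{document}
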